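\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\mathrm{poly}}

\title{Tight Bounds for Fault-Tolerant Strong Connectivity Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of a directed $n$-vertex graph is a \emph{$k$-fault-tolerant connectivity preserver} if the two graphs have identical strongly connected components after any $k$ or fewer edges fail. Hoppenworth, Saranurak, and Wang proved that $O(k4^kn\log n)$ edges suffice. The known lower bounds are $\Omega(2^kn)$ and, for $k\ge2$, the recent $\Omega(n\log n)$ of Lee and Fan. These leave a gap that is exponential in $k$.

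We improve both sides and close the gap. For all $2\le k\le\log n$, the worst-case size of a sparsest preserver is
\[
\Theta\!\left(\frac{2^k\,n\log n}{k}\right),
\]
where the implied constants are absolute. The upper bound also gives smaller $k$-connectivity preservers and a smaller data structure for reporting strongly connected components after failures.
\end{abstract}

\section{Introduction}

Let $G$ be a directed graph on $n$ vertices. A spanning subgraph $H$ is a \emph{$k$-fault-tolerant ($k$-FT) connectivity preserver} of $G$ if $H-F$ and $G-F$ have identical strongly connected components (SCCs) whenever $F$ is a set of at most $k$ edges. This paper answers the following question.
\begin{center}
\emph{How many edges does a $k$-FT connectivity preserver need, as a function of both $n$ and $k$?}
\end{center}

\paragraph{Settled Cases.}
For undirected graphs the answer is $\Theta(kn)$ \cite{NI92}. For directed graphs and one failure it is $\Theta(n)$ \cite{GIP20}. If only the SCC of one fixed source has to be preserved, it is $\Theta(2^kn)$ for $k\le\log n$, by the work of Baswana, Choudhary, and Roditty \cite{BCR18}.

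\paragraph{State of the Art.}
Chakraborty and Choudhary \cite{CC20} gave the first subquadratic bound for the general problem, $\tilde O(k2^kn^{2-1/k})$. Hoppenworth, Saranurak, and Wang \cite{HSW25} reduced this to $O(k4^kn\log n)$. They asked whether the logarithm is needed, and what the right constant in the factor $2^{\Theta(k)}$ is. Lee and Fan \cite{LF26} answered the first question with an $\Omega(n\log n)$ lower bound for two failures. This determines the order of growth for each fixed $k$. The dependence on $k$, and its interaction with the logarithm, remained open.

\subsection{Main Result: The Optimal Size}

\begin{theorem}\label{thm:upper}
For every $k\ge1$, every $n$-vertex directed graph has a $k$-FT connectivity preserver with $O\big(2^kn(1+\frac{\log n}{k})\big)$ edges.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $2\le k\le\log n$, there is an $n$-vertex directed graph in which every $k$-FT connectivity preserver has $\Omega\big(\frac{2^kn\log n}{k}\big)$ edges.
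\end{theorem}

The constants depend on neither $k$ nor $n$. At $k=\lfloor\log n\rfloor$ the lower bound is $\Omega(n^2)$, so the answer is $\Theta(n^2)$ for all larger $k$. Together with \cite{GIP20}, this covers the whole range of parameters. For $k\le\log n$, Theorem~\ref{thm:upper} improves the bound of \cite{HSW25} by a factor of order $k^22^k$. It also shows that preserving all SCCs costs only a constant factor more than preserving one, as soon as $k=\Omega(\log n)$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Upper bound & Lower bound\\ \hline
\cite{BCR18,CC20} & $\tilde O(k2^kn^{2-1/k})$ & $\Omega(2^kn)$\\
\cite{HSW25} & $O(k4^kn\log n)$ & \\
\cite{LF26} & & $\Omega(n\log n)$\\
This paper & $O(2^kn\log n/k)$ & $\Omega(2^kn\log n/k)$\\ \hline
\end{tabular}
\caption{Size of $k$-FT connectivity preservers for $2\le k\le\log n$.}
\end{table}

\paragraph{Construction Time.}
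Our bound holds for every edge-minimal preserver, so the greedy algorithm attains it in $n^{O(k)}$ time. We do not improve the faster algorithms, namely the $\poly(2^kn)$-time construction with $O(8^kn\log^{5/2}n)$ edges in \cite{HSW25} and the subcubic construction for $k=2$ in \cite{LF26}.

\subsection{Side Results}

A \emph{$k$-connectivity preserver} retains the $i$-edge-connected components for all $i\le k$. By Menger's theorem, every $(k-1)$-FT connectivity preserver is one. Also, once a preserver is stored, the SCCs after a failure can be computed from it in linear time.

\begin{corollary}
Let $1\le k\le\log n$ and $s=2^kn\log n/k$. Every $n$-vertex directed graph has a $k$-connectivity preserver with $O(s)$ edges. It also has a data structure of $O(s)$ words that reports the SCCs after any $k$ edge failures in $O(s)$ time.
\end{corollary}

Both parts improve the $O(k4^kn\log n)$ bounds of \cite{HSW25}. The data structure also improves on both the $O(2^kn^2)$ space and the $O(2^kn\log^2n)$ query time of \cite{BCR19}, at the price of slower preprocessing.

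\section{Technical Overview}

This section is informal. As in \cite{HSW25}, we count \emph{critical} edges: edges $e=(u,v)$ whose removal splits an SCC of $G-F_e$ for some fault set $F_e$. We also follow that paper in using a hierarchy of unbreakable terminal sets, and in relying on the anti-isolation lemma. That lemma says that $k$ faults can single out at most $2^k$ different vertices.

\paragraph{From $4^k$ to $2^k$.}
In \cite{HSW25}, an edge at a given vertex is identified in two steps. One chooses a terminal in its SCC, and then an edge that matters for that terminal. Each step has about $2^k$ options, because the same $k$ faults are counted in both. We prove a version of anti-isolation for strongly connected subgraphs (Lemma~\ref{lem:twophase}), which shows that the two steps essentially have to divide the faults between them. It gives $O(k^32^k)$ options in total.

\paragraph{A shallower hierarchy.}
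To gain the factor $1/k$, we shrink clusters by a factor $2^{k/25}$ every two levels. The depth becomes $O(\log n/k)$, but the small side of a cut may now hold about $2^{k/25}$ terminals. We must charge each vertex $O(2^k)$ edges per level, losing neither this factor nor $\poly(k)$. Most edges will be counted by lossless applications of anti-isolation. For the others we find an exponential saving that absorbs all losses.

\paragraph{Faults cannot do two jobs.}
Suppose that each of many tails $u$ has at least $2^k$ critical out-edges. Then nearly all of a typical $F_e$ is used to single out $e$ among the out-edges of $u$. We show that $F_e$ cannot also single out $u$ among $2^{k/2}$ such tails (Lemma~\ref{lem:fan}).

Indeed, for a typical pair of edges with the same tail, the union of the two sets reachable from that tail has few outgoing edges. A sampling argument (Lemma~\ref{lem:sampling}) turns these small cuts into a large set of tails that can all reach each other after the relevant failures. These tails behave like one vertex with far more than $2^k$ critical out-edges, which is impossible.

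\paragraph{The lower bound.}
The graph of \cite{LF26} is a directed path with backward edges at $\log n$ scales. We replace the tail of each backward edge by a binary tree, as in \cite{BCR18}. A tree has about $2^k$ vertices, so it has to be shared by about $2^k$ heads at each scale. We arrange this by making consecutive scales differ by a factor $2^{k-1}$, which leaves about $\log n/k$ scales.

\section{Preliminaries}

Graphs are directed, without loops or parallel edges, and logarithms are to base $2$. The tail and head of an edge $e$ are $u_e$ and $v_e$. For a vertex set $Z$, we write $\delta^+(Z)$ for the set of edges leaving $Z$, and $d(Z)=|\delta^+(Z)|$. The function $d$ is submodular. An edge is \emph{inside} $Z$ if both its ends are in $Z$.

\begin{fact}\label{fact:ind}
Suppose each of $N$ objects conflicts with at most $\Delta$ others, where the relation need not be symmetric. Then there is a conflict-free set of at least $N/(2\Delta+1)$ objects.
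\end{fact}

This holds because the underlying undirected graph is $2\Delta$-degenerate, and so $(2\Delta+1)$-colorable.

\subsection{Anti-isolation}

The next lemma is the only external result used in our upper bound. It originates in \cite{PW18}. The bound $2^k$ is \cite[Lemma 2.3]{HSW25} and rests on \cite{BCR18}. We use it in both directions, by reversing edges.

\begin{lemma}[Anti-isolation]\label{lem:anti}
Let $t,v_1,\dots,v_N$ be vertices and $F_1,\dots,F_N$ sets of at most $k\ge0$ edges. If $v_j$ reaches $t$ in $G-F_i$ exactly when $i=j$, then $N\le2^k$.
\end{lemma}

\begin{corollary}\label{cor:anti}
Let $I$ be a set of edges and $Y$ a set of vertices. Suppose each $e\in I$ has a set $F_e\not\ni e$ of at most $k$ edges such that, in $G-I-F_e$, the head of $e$ reaches $Y$ and the head of any other edge of $I\setminus F_e$ does not. Then $|I|\le2^k$.
\end{corollary}

\begin{proof}
Replace the tail of each edge of $I$ by a new private vertex. Add a new vertex $t$ with an edge from every vertex of $Y$. Apply Lemma~\ref{lem:anti} to $t$ and the new tails.
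\end{proof}

\subsection{Unbreakable sets and hierarchies}

A vertex set $X$ is \emph{$(q,k)$-unbreakable} if every $Z$ with $d(Z)\le k$ satisfies $|X\cap Z|\le q$ or $|X\setminus Z|\le q$.

A \emph{hierarchy} of $G$ is a finite rooted forest of vertex sets called \emph{clusters}. Its roots, of depth $1$, are the SCCs of $G$. Each cluster $\Gamma$ has a possibly empty set $X_\Gamma\subseteq\Gamma$ of \emph{terminals}, and its children are the SCCs of $G[\Gamma\setminus X_\Gamma]$. Clusters of equal depth are disjoint.

Let $Z$ be a nonempty set with $G[Z]$ strongly connected. Exactly one cluster contains $Z$ and has a terminal in $Z$. We call it the \emph{home} of $Z$. The home of a strongly connected subset of $Z$ is the same cluster or a descendant.

\begin{lemma}[Shallow hierarchy]\label{lem:hier}
For integers $k\ge1$ and $\beta\ge2$, every $n$-vertex graph has a hierarchy of depth $O(1+\log_\beta n)$ in which each $X_\Gamma$ is $(\beta(k+1),k+1)$-unbreakable in $G[\Gamma]$.
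\end{lemma}

This is a variant of the hierarchies in \cite{LPS25,HSW25}. The proof is in Appendix~\ref{app:hier}.

\subsection{Critical edges}

An edge $e$ is \emph{critical} if there is a set $F_e\not\ni e$ of at most $k$ edges such that $u_e$ and $v_e$ are strongly connected in $G-F_e$ but not in $G-F_e-e$. Every preserver contains every critical edge. Deleting a non-critical edge leaves a preserver, and a preserver of a preserver is a preserver. So deleting non-critical edges one at a time ends with a preserver all of whose edges are critical in it.

For each critical edge $e$ we fix one such $F_e$, and put $F_e^+=F_e\cup\{e\}$ and $G_e=G-F_e^+$. In $G_e$, the head $v_e$ reaches $u_e$, but $u_e$ does not reach $v_e$. Let
\begin{itemize}
\item $C_e$ be the SCC of $G-F_e$ containing both ends of $e$;
\item $L_e$ be the SCC of $G_e$ containing the tail $u_e$;
\item $K_e$ be the SCC of $G_e$ containing the head $v_e$.
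\end{itemize}
Then $C_e$ consists of the vertices on walks from $v_e$ to $u_e$ in $G_e$, and $L_e,K_e$ are disjoint subsets of $C_e$. A vertex of $C_e$ lies in $L_e$ exactly when $u_e$ reaches it in $G_e$. It lies in $K_e$ exactly when it reaches $v_e$ in $G_e$. In particular,
\begin{equation}\label{eq:path}
\text{a path in $G_e$ from $v_e$ to a vertex of $C_e\setminus L_e$ lies entirely in $C_e\setminus L_e$.}
\end{equation}

\section{The Upper Bound}\label{sec:upper}

Theorem~\ref{thm:upper} follows by applying the next theorem to an edge-minimal preserver.

\begin{theorem}\label{thm:critical}
Every $n$-vertex graph has $O\big(2^kn(1+\frac{\log n}{k})\big)$ critical edges.
\end{theorem}

We use two lemmas on directed cuts, both proved in Section~\ref{sec:cuts}.

\begin{lemma}[Anti-isolation for strongly connected subgraphs]\label{lem:twophase}
Let $k\ge1$ and let $t$ be a vertex. For $i=1,\dots,N$, let $D_i$ be a strongly connected subgraph containing a vertex $v_i$, and let $F_i$ be a set of at most $k$ edges, none of them in $D_i$. Suppose that in $G-F_i$:
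\begin{enumerate}
\item $v_i$ reaches $t$;
\item for $j\ne i$, $v_j$ does not reach $v_i$;
\item for $j\ne i$, if $D_j$ contains no edge of $F_i$, then $v_j$ does not reach $t$.
\end{enumerate}
Then $N=O(k^32^k)$.
\end{lemma}

\begin{lemma}[Sampling inside small cuts]\label{lem:sampling}
Let $r$ be a vertex and $u_1,\dots,u_N$ distinct vertices. For each $a$, let $Z_a$ be a set with $d(Z_a)\le k+1$ that contains a path from $r$ to $u_a$ and contains no $u_b$ with $b\ne a$. Then there is a random set $U\subseteq\{u_1,\dots,u_N\}$ such that, for every $a$ and every $Z\supseteq Z_a$,
\[
\Pr[\,u_a\in U\subseteq Z\,]\ \ge\ (15/16)^{k+2}\cdot16^{-d(Z)}.
\]
\end{lemma}

Throughout this section, put
\[
\beta=\lceil2^{k/25}\rceil,\qquad q=\beta(k+1),
\]
and fix a hierarchy from Lemma~\ref{lem:hier}. Its depth is $h=O(1+\log n/k)$. We will discard the critical edges in a constant number of batches, each of size $O(2^knh)$.

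\subsection{Classifying the critical edges}

For a critical edge $e$ and a cluster $\Gamma$ containing both its ends, define four sets by reachability in $G_e[\Gamma]$:
\begin{center}
\begin{tabular}{ll}
$S_e^\Gamma$: vertices reachable from $u_e$, & $R_e^\Gamma$: vertices that reach $u_e$,\\[2pt]
$Q_e^\Gamma$: vertices reachable from $v_e$, & $T_e^\Gamma$: vertices that reach $v_e$.
\end{tabular}
\end{center}
Reversing all edges of $G$ keeps the hierarchy and the sets $F_e$ and $C_e$. It swaps $S$ with $T$, $Q$ with $R$, and $L$ with $K$.

Call $e$ \emph{lopsided in $\Gamma$} if
\[
|S_e^\Gamma\cap X_\Gamma|\le q<|(Q_e^\Gamma\setminus S_e^\Gamma)\cap X_\Gamma|
\qquad\text{or}\qquad
|T_e^\Gamma\cap X_\Gamma|\le q<|(R_e^\Gamma\setminus T_e^\Gamma)\cap X_\Gamma|.
\]

\begin{claim}\label{clm:lopsided}
Only $O(2^knh)$ edges are lopsided in some cluster.
\end{claim}

\begin{proof}
By symmetry, it suffices to fix $\Gamma$ and $u\in\Gamma$ and to show that at most $6\cdot2^k$ edges with tail $u$ satisfy the first condition. Put each terminal of $\Gamma$ into a set $Y$ independently with probability $1/(2q)$. For each of these edges $e$, the set $Y$ misses $S_e^\Gamma$ with probability at least $1/2$. Independently, it meets $Q_e^\Gamma\setminus S_e^\Gamma$ with probability at least $1/3$. Fix $Y$ so that both events hold for a set $I$ of at least a sixth of the edges.

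For $e\in I$, a path from $v_e$ to $Y$ in $G_e[\Gamma]$ avoids $S_e^\Gamma$. It therefore avoids $u$ and all edges of $I$. The head of any $f\in I\setminus F_e^+$ lies in $S_e^\Gamma$, and so does not reach $Y$ in $G_e[\Gamma]$. Corollary~\ref{cor:anti}, applied in $G[\Gamma]$, gives $|I|\le2^k$.
\end{proof}

Discard these edges. Let $e$ be a remaining edge with both ends in a cluster $\Gamma$. At most $k+1$ edges of $G[\Gamma]$ leave $S_e^\Gamma$, and $T_e^\Gamma$ is disjoint from $S_e^\Gamma$. By unbreakability, one of these two sets has at most $q$ terminals. Since $e$ is not lopsided,
\begin{equation}\label{eq:small}
|(S_e^\Gamma\cup Q_e^\Gamma)\cap X_\Gamma|\le2q\qquad\text{or}\qquad|(T_e^\Gamma\cup R_e^\Gamma)\cap X_\Gamma|\le2q.
\end{equation}

Let $\Gamma(e)$ be the home of $C_e$. From now on, $S_e,Q_e,R_e$ without a superscript refer to $\Gamma(e)$. So does the word ``terminal'', unless another cluster is named. Note that $S_e\subseteq Q_e$ and that $C_e$ contains a terminal. We say that $e$ has
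\begin{itemize}
\item \emph{type 1} if $Q_e$ contains at most $2q$ terminals and $C_e\setminus L_e$ contains a terminal;
\item \emph{type 2} if $R_e$ contains at most $2q$ terminals and all terminals of $C_e$ lie in $K_e$.
\end{itemize}
If $Q_e$ contains at most $2q$ terminals and $e$ does not have type 1, then all terminals of $C_e$ lie in $L_e$. In that case $e$ has type 2 in the reversed graph. By \eqref{eq:small} and symmetry, every remaining edge has a type in $G$ or in its reverse.

It thus suffices to count the remaining edges that have a type in $G$. Assign one type to each. A \emph{class} consists of all these edges with a given cluster $\Gamma(e)$ and a given type. Each vertex is incident to edges of at most $2h$ classes.

\subsection{Counting edges whose tails reach each other}

We first translate Lemma~\ref{lem:twophase} to critical edges.

\begin{claim}\label{clm:count}
Let $I$ be a set of critical edges, $Z$ a vertex set, $t\in Z$, and $0\le\kappa\le k$ an integer. Suppose that for all $e,f\in I$:
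\begin{itemize}
\item $u_e$ reaches $u_f$ in $G_e$;
\item $t\in C_e$, and $v_e$ reaches $t$ in $G_e[Z]$;
\item at most $\kappa$ edges of $F_e$ are inside $Z$.
\end{itemize}
Suppose also that either \textup{(a)} $t\notin L_e$ for all $e\in I$, or \textup{(b)} $K_f\subseteq Z$ and $K_f\not\subseteq L_e$ for all $e,f\in I$. Then $|I|=O(k^42^\kappa)$.
\end{claim}

\begin{proof}
By Fact~\ref{fact:ind}, at the cost of a factor $2k+1$ we may assume that $f\notin F_e$ for all $e,f\in I$. Let $D_e$ be the single vertex $v_e$ in case (a), and $G_e[K_e]$ in case (b).

For $f\ne e$, the tail $u_e$ reaches $v_f$ in $G_e$. Hence $v_f$ does not reach $v_e$ in $G_e$. Suppose that $v_f$ reaches $t$ in $G_e$. Since $t$ reaches $u_e$, both $v_f$ and $t$ lie in $L_e$. This is impossible in case (a). In case (b) it forces $D_f$ to contain an edge of $F_e^+$, as otherwise $K_f\subseteq L_e$.

So Lemma~\ref{lem:twophase} applies in $G[Z]$, where the fault set of $e$ consists of the at most $\kappa+1$ edges of $F_e^+$ inside $Z$.
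\end{proof}

Within a class, a small set of vertices $t$ serves all edges at once.

\begin{lemma}\label{lem:class}
There is an integer $\mu\ge1$ with $\Lambda:=2^\mu=O(k^4q)$ for which the following holds. Let $I$ be a subset of a class such that $u_f\in S_e$ for all $e,f\in I$. Suppose that all tails of $I$ lie in $R_g$ for some edge $g$ of the class. Then for every $e_0\in I$ and every integer $\kappa\le k$, at most $k+1+\Lambda2^\kappa$ edges $e\in I$ have at most $\kappa$ edges of $F_e$ inside $S_{e_0}$.
\end{lemma}

\begin{proof}
We may assume $\kappa\ge0$. Let $\Gamma$ be the cluster of the class, $Z=S_{e_0}$, and $W_0$ the set of tails of edges in $F_{e_0}^+$. A path in $G[\Gamma]$ that starts in $Z$ can leave $Z$ only from a vertex of $W_0$. Set aside the at most $k+1$ edges of $I\cap F_{e_0}^+$. Every other $e\in I$ has $v_e\in Z$.

We find a set $W\supseteq W_0$ of size $O(q)$ and, for each such $e$, a path in $G_e[C_e]$ from $v_e$ that meets $W$. If $t$ is its first vertex in $W$, then the path lies in $Z$ up to and including $t$.

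\emph{Type 1.} Let $W=W_0\cup(Z\cap X_\Gamma)$. Take a path from $v_e$ to a terminal in $C_e\setminus L_e$. It either leaves $Z$ or ends in $Z\cap X_\Gamma$, so it meets $W$. By \eqref{eq:path}, $t\notin L_e$, which is case (a) of Claim~\ref{clm:count}.

\emph{Type 2.} Let $W_1$ consist of the terminals in $R_g$ and the heads of edges in $F_g^+$. Put $W=W_0\cup W_1$. The set $C_e$ contains a path from a terminal to $u_e\in R_g$. This path starts in $R_g$ or enters it by an edge of $F_g^+$, so $C_e$ meets $W_1$.

If $K_e\not\subseteq Z$, take a path in $G_e[K_e]$ from $v_e$ that leaves $Z$. Then $t\in K_e$, which is case (a). If $K_e\subseteq Z$, take a path in $G_e[C_e]$ from $v_e$ to $W_1$. These edges satisfy (b), because for edges of type 2 every $K_f$ contains a terminal and no $L_e$ does.

Partition the edges to be counted according to $t$ and the case. There are $O(q)$ parts, each of size $O(k^42^\kappa)$ by Claim~\ref{clm:count}.
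\end{proof}

\subsection{Typical edges}

\begin{definition}
Two distinct edges $e,f$ with the same class and the same tail are \emph{compatible} if all but fewer than $\mu$ edges of $F_e$ are inside $S_f$, and all but fewer than $\mu$ edges of $F_f$ are inside $S_e$. An edge is \emph{typical} if it is compatible with at least $2^k$ edges.
\end{definition}

Let $e,f$ be compatible, with cluster $\Gamma$. Let $Z\ni u_e$ be the set reachable from some vertex in $G_e[\Gamma]$, so that $S_e\subseteq Z$. An edge of $G[\Gamma]$ leaving $Z\cup S_f$ is either in $F_e^+$ with head outside $S_f$, or in $F_f^+$ with head outside $S_e$. Therefore
\begin{equation}\label{eq:union}
d(Z\cup S_f)\le2\mu\qquad\text{in }G[\Gamma].
\end{equation}

\begin{claim}\label{clm:typical}
Only $O(2^knh)$ edges in classes are not typical.
\end{claim}

\begin{proof}
Let $I$ be the set of non-typical edges with a given class and tail. Lemma~\ref{lem:class} applies to $I$, with any $g\in I$ and $\kappa=k-\mu$. So for each $f\in I$, at most $k+1+2^k\le2^{k+1}$ edges $e\in I$ have $\mu$ or more faults that are not inside $S_f$. Hence $I$ contains at most $2^{k+1}|I|$ incompatible pairs. It also contains at least $|I|(|I|-2^k)/2$ of them, since no member is typical. Thus $|I|\le5\cdot2^k$.
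\end{proof}

Discard the non-typical edges. Compatibility and typicality still refer to the original classes. The next lemma provides the exponential saving.

\begin{lemma}[Typical edges single out few tails]\label{lem:fan}
Let $e_1,\dots,e_N$ be typical edges of one class, with cluster $\Gamma$ and distinct tails $u_1,\dots,u_N\in R_{e_1}$. Suppose there is a vertex $r$ that, for each $a$, reaches $u_a$ and no other $u_b$ in $G_{e_a}[\Gamma]$. Then $N\le N_0$, where $N_0=O(\Lambda^92^{k/10})$.
\end{lemma}

\begin{proof}
Let $Z_a$ be the set reachable from $r$ in $G_{e_a}[\Gamma]$. Let $U$ be the random set given by Lemma~\ref{lem:sampling} in $G[\Gamma]$. Let $I$ be the set of edges $f$ in the class with $u_f\in U\subseteq S_f$.

Suppose $f$ is compatible with $e_a$. By \eqref{eq:union}, we have $u_a\in U\subseteq Z_a\cup S_f$ with probability at least
\[
p=(15/16)^{k+2}16^{-2\mu}=(15/16)^{k+2}\Lambda^{-8}.
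\]
The only one of $u_1,\dots,u_N$ in $Z_a$ is $u_a$, and $u_a=u_f\in S_f$. So this event implies $f\in I$. There are at least $N2^k$ such edges $f$, and hence $|I|\ge pN2^k$ for some outcome.

On the other hand, $I$ satisfies the hypotheses of Lemma~\ref{lem:class} with $g=e_1$. Taking $\kappa=k$ gives $|I|\le k+1+\Lambda2^k\le2\Lambda2^k$. Thus $N\le2\Lambda/p$, and $16/15<2^{1/10}$ gives the stated bound.
\end{proof}

\begin{corollary}\label{cor:popular}
For any vertices $y$ and $x$, each class has at most $N_1:=(2k+1)N_0$ typical edges $e$ with head $y$ and $x\in C_e\setminus K_e$.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:ind}, keep a $1/(2k+1)$ fraction of these edges so that none is in the fault set of another. Their tails are distinct. Fix a kept edge $e$, with cluster $\Gamma$. In $G_e[\Gamma]$, the vertex $x$ reaches $u_e$ and does not reach $y$. Every other kept tail has a surviving edge to $y$. So it lies in $R_e$ and is not reachable from $x$. Apply Lemma~\ref{lem:fan} with $r=x$.
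\end{proof}

Since $\Lambda=k^{O(1)}\beta$ and $\beta\le2\cdot2^{k/25}$, we have
\begin{equation}\label{eq:slack}
k^8qN_0N_1=k^{O(1)}\beta^{19}2^{k/5}=k^{O(1)}2^{24k/25}=O(2^k).
\end{equation}
Likewise, $q\Lambda^2N_1=k^{O(1)}\beta^{12}2^{k/10}=O(2^k)$.

\subsection{Counting the typical edges}

Call a typical edge $e$ \emph{one-sided} if all terminals of $C_e$ lie in $K_e$.

\begin{claim}\label{clm:twosided}
Only $O(2^knh)$ typical edges are not one-sided.
\end{claim}

\begin{proof}
Fix a class, with cluster $\Gamma$, and a head $y$. Each edge $e$ in question has type 1 and has a terminal $x_e\in C_e\setminus K_e$. By Corollary~\ref{cor:popular}, at most $N_1$ edges share a value of $x_e$. Choose one edge for each value.

For a chosen edge $e$, pick a compatible edge $f$ and let $Z_e=Q_e\cup S_f$. This set contains a path from $y$ to $x_e$. It has at most $4q$ terminals and, by \eqref{eq:union}, at most $2\mu$ outgoing edges in $G[\Gamma]$. By Fact~\ref{fact:ind}, keep a $1/(8q+1)$ fraction of the chosen edges so that no $Z_e$ contains the terminal $x_{e'}$ of another kept edge.

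After $\delta^+(Z_e)$ is deleted from $G[\Gamma]$, the vertex $y$ reaches $x_e$ and no other kept $x_{e'}$. By Lemma~\ref{lem:anti}, at most $2^{2\mu}=\Lambda^2$ edges were kept. The total for this class and head is $O(q\Lambda^2N_1)=O(2^k)$.
\end{proof}

Only one-sided edges now remain. For such an edge $e$, the home of $K_e$ is $\Gamma(e)$. The home $\Gamma'(e)$ of $L_e$ is a proper descendant of $\Gamma(e)$. Let $\ell(e)<\ell'(e)$ be the depths of these two clusters.

\begin{claim}\label{clm:far}
Only $O(2^knh)$ one-sided edges have $\ell'(e)-\ell(e)>k^4$.
\end{claim}

\begin{proof}
For each such edge there is a multiple $j$ of $k^4$ with $\ell(e)\le j<\ell'(e)$. There are at most $h/k^4$ possible values of $j$. Fix $j$ and a tail $u$. For any two corresponding edges $e,f$, the home of $K_f$ has smaller depth than the home of $L_e$, so $K_f\not\subseteq L_e$. Claim~\ref{clm:count}(b), with $t=u$, $Z=V(G)$ and $\kappa=k$, bounds the number of these edges by $O(k^42^k)$.
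\end{proof}

Discard these edges too. For distinct edges $f,f'$ with the same tail, say that $f$ \emph{covers} $f'$ if $f'\notin F_f$ and $v_{f'}\in L_f$.

\begin{claim}\label{clm:cover}
If the edges of a set $I$ have a common tail $u$ and none covers another, then $|I|\le2^k$.
\end{claim}

\begin{proof}
Let $e\in I$. A simple path from $v_e$ to $u$ in $G_e$ uses no edge of $I$. If the head of some $f\in I\setminus F_e^+$ reached $u$ in $G_e$, it would lie in $L_e$, and $e$ would cover $f$. Apply Corollary~\ref{cor:anti} with $Y=\{u\}$.
\end{proof}

Fix a vertex $u$ and a depth $j$, and consider the remaining edges with tail $u$ and $\ell'(e)=j$. They all have the same cluster $\Gamma'=\Gamma'(e)$. Those whose head is outside $\Gamma'$ do not cover one another, so there are at most $2^k$ of them.

Among those whose head is in $\Gamma'$, choose a maximal collection of disjoint pairs $(f,f')$ in which $f$ covers $f'$. Call these pairs \emph{links of depth $j$}. By Claim~\ref{clm:cover}, at most $2^k$ of these edges are left unpaired. Summing over $u$ and $j$, all but $2\cdot2^knh$ remaining edges belong to links. We charge the link $(f,f')$ to the head of $f'$.

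\begin{claim}\label{clm:links}
Each vertex $y$ is charged by $O(2^k)$ links of each depth $j$.
\end{claim}

\begin{proof}
All these links $(f,f')$ have $\Gamma'(f)=\Gamma'(f')=\Gamma'$, the cluster of depth $j$ containing $y$. Both $\Gamma(f)$ and $\Gamma(f')$ are among the $k^4$ nearest proper ancestors of $\Gamma'$. At the cost of a factor $4k^8$, fix the class of $f$ and the class of $f'$. Different links have different tails, since $f'=(u_f,y)$.

Say that $(f,f')$ conflicts with another link $(g,g')$ if $g'\in F_f$ or $u_g\in L_f$. We bound the number of conflicts of $(f,f')$. Both ends of $f$ are in $\Gamma'$, and $L_f\subseteq S_f^{\Gamma'}\cap R_f^{\Gamma'}$. So \eqref{eq:small} shows that $L_f$ contains at most $2q$ terminals of $\Gamma'$. Let $W$ consist of these terminals and the tails of edges in $F_f^+$.

If $u_g\in L_f$, then $L_{g'}$ meets $W$. Indeed, either the strongly connected graph $G_{g'}[L_{g'}]$ contains an edge of $F_f^+$, or $L_{g'}\subseteq L_f$. In the second case, recall that $L_{g'}$ contains a terminal of its home $\Gamma'$. Since $L_{g'}\subseteq C_{g'}\setminus K_{g'}$, Corollary~\ref{cor:popular} shows that each vertex of $W$ lies in at most $N_1$ of the sets $L_{g'}$. So $(f,f')$ has at most $k+(2q+k+1)N_1=O(qN_1)$ conflicts.

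By Fact~\ref{fact:ind}, at the cost of a further factor $O(qN_1)$ we may assume there are no conflicts. Take two links $(f,f')$ and $(g,g')$. Since $y\in L_f$, the set reachable from $y$ in $G_f[\Gamma(f)]$ is exactly $S_f$, which contains $u_f$. The edge $g'=(u_g,y)$ is present in this graph, so $u_g\in R_f$. As $u_g\notin L_f$, it follows that $u_g\notin S_f$.

Lemma~\ref{lem:fan}, applied with $r=y$ to the first edges of the links, shows that there are at most $N_0$ links. The total is $O(k^8qN_1N_0)=O(2^k)$ by \eqref{eq:slack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Claims~\ref{clm:lopsided}, \ref{clm:typical}, \ref{clm:twosided} and~\ref{clm:far} each discard $O(2^knh)$ edges. Of the rest, $O(2^knh)$ lie in no link, and Claim~\ref{clm:links} gives $O(2^knh)$ links. The same bounds hold in the reversed graph. Finally, $h=O(1+\log n/k)$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

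We prove Theorem~\ref{thm:lower} by exhibiting many critical edges. The two faults on a path are from \cite{LF26}, and the trees are from \cite{BCR18}. The recursive order-preserving matchings are in the spirit of constructions for forbidden $0$--$1$ matrices, such as \cite{Fur90}.

\paragraph{Construction.}
Let $k\ge2$ and $B=2^{k-2}$. We define ordered sequences of vertices of two kinds, \emph{ports} and \emph{roots}. A \emph{$0$-block} is $B$ ports followed by one root. For $j\ge1$, a \emph{$j$-block} is a concatenation of $2B$ disjoint $(j-1)$-blocks, called its sub-blocks. It has $B(2B)^j$ ports and $(2B)^j$ roots.

The last $B$ sub-blocks of a $j$-block together have $B(2B)^{j-1}$ roots. This equals the number of ports in one sub-block. For every $i$, \emph{pair} the $i$th of these roots with the $i$th port of each of the first $B$ sub-blocks.

The graph $G^{(m)}$ is built from an $m$-block. Join its vertices in order by a directed path. Attach to each root a complete binary tree of depth $k-2$, directed away from the root, with $B$ leaves. (For $k=2$ the root is its own leaf.) Whenever a root $p$ is paired with a port $v$, in a block of any size, add a \emph{backward edge} from every leaf of the tree of $p$ to $v$.

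\paragraph{Size.}
The graph has fewer than $3B(2B)^m$ vertices. For each $j=1,\dots,m$, half of the ports are paired by $j$-blocks. So there are $mB^2(2B)^m/2$ backward edges, which is at least $mB/6$ per vertex.

\begin{claim}
Every backward edge is critical.
\end{claim}

\begin{proof}
Let $e=(x,v)$, where $x$ is a leaf of the tree of $p$. Consider the block that pairs $p$ with $v$. Let $w$ be the first vertex after the sub-block containing $v$, so that $v<w\le p$ along the path.

Let $F$ consist of the path edge entering $v$ and the path edge leaving $p$, where these exist, and the $k-2$ tree edges that branch off the route from $p$ to $x$. Then $|F|\le k$, and $v$ reaches $x$ in $G^{(m)}-F$.

Let $S$ consist of the path vertices before $v$ and those in $[w,p)$, all with their trees, together with the route from $p$ to $x$. Then $x\in S$ and $v\notin S$. The path and tree edges that leave $S$ are in $F$.

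Suppose a backward edge leaves $S$, and let it come from a root $p'$ paired with a port $v'$. Since $v'<p'$, we must have $p'\in[w,p]$ and $v'\in[v,w)$. So $v'$ lies in the sub-block of $v$, and $p'$ lies in a later sub-block of the same block. They were therefore paired by this block. Its pairing is an order-preserving bijection onto the ports of that sub-block, so $p'\le p$ and $v'\ge v$ force $p'=p$ and $v'=v$. The only leaf of this tree in $S$ is $x$, so the edge is $e$. Thus $x$ does not reach $v$ in $G^{(m)}-F-e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $n\ge6B^2$. Take the largest $m\ge1$ with $3B(2B)^m\le n$. Use as many disjoint copies of $G^{(m)}$ as fit, and pad with isolated vertices. The copies cover at least $n/2$ vertices, so there are at least $mBn/12$ critical edges. Moreover $n<3B(2B)^{m+1}\le(2B)^{m+3}\le2^{4km}$, which gives $m>\log n/(4k)$.

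If $2^k\le n<6B^2$, then $\log n<2k$, and the $\Omega(2^kn)$ example of \cite{BCR18,CC20} suffices. Explicitly, take one tree of depth $k-2$. Give each of the at least $n/2$ other vertices an edge from every leaf and an edge to the root. An edge out of a leaf $x$ is critical, as witnessed by the tree edges that branch off the route to $x$. This gives at least $Bn/2$ critical edges.
\end{proof}

\section{Two Lemmas on Directed Cuts}\label{sec:cuts}

\subsection{Anti-isolation for strongly connected subgraphs}

\begin{proof}[Proof of Lemma~\ref{lem:twophase}]
We start with an observation. Suppose the subgraphs $D_j$, $j\in J$, share a vertex $z$. For $i\in J$, both $v_i$ and $z$ reach each other in $D_i$. By condition 2, no other $v_j$ reaches $z$ in $G-F_i$. Applying Lemma~\ref{lem:anti} in $\bigcup_{j\in J}D_j$ gives, for every integer $b$:
\begin{equation}\label{eq:root}
\text{at most $2^b$ indices $i\in J$ have at most $b$ edges of $F_i$ in }\textstyle\bigcup_{j\in J}D_j.
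\end{equation}
In particular, $|J|\le2^k$.

\emph{Step 1: groups of equal size.} Repeatedly choose a vertex lying in the largest number of remaining subgraphs $D_j$, and remove their indices as a \emph{group}. The group sizes are nonincreasing and lie in $[1,2^k]$. For some $\tau=2^\sigma$ with $\sigma\in\{0,\dots,k\}$, the groups with size in $[\tau,2\tau)$ contain $N'\ge N/(k+1)$ indices. Keep only these indices.

By the greedy choice, each vertex lies in fewer than $2\tau$ of the kept subgraphs. Say that $i$ \emph{hits} $j$ if $D_j$ contains an edge of $F_i$. Each index hits at most $2k\tau$ others.

\emph{Step 2: most fault sets have many light edges.} For each kept $i$, fix a path $P_i$ from $v_i$ to $t$ in $G-F_i$. Call an edge \emph{heavy} if it lies on more than $8k\tau$ of these paths, and \emph{light} otherwise.

If $P_i$ meets $D_j$ and $i\ne j$, then $i$ hits $j$. Otherwise $v_j$ would reach $t$ in $G-F_i$, contrary to condition 3. So if $D_j$ contains a heavy edge, then $j$ is hit by at least $8k\tau$ indices. This happens for at most $2k\tau N'/(8k\tau)=N'/4$ indices $j$.

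In each group, apply \eqref{eq:root} to the indices whose subgraphs have only light edges. At most $\tau/4$ of them have at most $\sigma-2$ light edges in their fault sets. There are at most $N'/\tau$ groups. Hence at least $N'/2$ indices $i$ have at least $\sigma-1$ light edges in $F_i$, and so at most $k+1-\sigma$ heavy ones.

\emph{Step 3: the heavy edges alone isolate.} Among these indices, say that $i$ conflicts with $j$ if $i$ hits $j$ or a light edge of $F_i$ lies on $P_j$. Each index conflicts with at most $2k\tau+8k^2\tau\le10k^2\tau$ others. Fact~\ref{fact:ind} gives a conflict-free set $J$ with $|J|\ge N'/(42k^2\tau)$.

Consider the graph $\bigcup_{j\in J}P_j$. For $i\in J$, every edge of $F_i$ in this graph is heavy. After deleting these edges, $v_i$ reaches $t$. By condition 3, no other $v_j$ with $j\in J$ does. Lemma~\ref{lem:anti} gives $|J|\le2^{k+1}/\tau$. Therefore $N\le(k+1)N'\le84(k+1)k^22^k$.
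\end{proof}

\subsection{Sampling inside small cuts}

The proof represents each path by at most $k+2$ of its edges, using the uncrossing argument familiar from important cuts \cite{Mar06}. It then applies a random marking argument of the kind used for set-pair inequalities \cite{Bol65}.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
For each $b$, add a new \emph{leaf} $y_b$ and an edge $(u_b,y_b)$. Let $d'$ be the cut function of the enlarged graph.

Fix $b$ and a path $z_0=r,z_1,\dots,z_p=u_b$ in $Z_b$. Let $\lambda_i$ be the minimum of $d'$ over the sets that contain $z_0,\dots,z_i$ and no leaf. Then
\[
1\le\lambda_0\le\dots\le\lambda_p\le d'(Z_b)\le k+2.
\]
Let $\Pi_b$ consist of $(u_b,y_b)$ and the edges $(z_{i-1},z_i)$ with $\lambda_i>\lambda_{i-1}$. So $|\Pi_b|\le k+2$. Mark each edge of the enlarged graph independently with probability $1/16$. Let $U$ be the set of all $u_b$ such that $\Pi_b$ has no marked edge.

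Now fix $a$ and $Z\supseteq Z_a$. Add to $Z$ the leaves $y_b$ with $u_b\in Z$. The resulting set has $d(Z)$ outgoing edges in the enlarged graph. Let $\hat Z$ be an inclusion-maximal superset of it that has the same leaves and satisfies $d'(\hat Z)\le d(Z)$.

We claim that if $u_b\notin Z$, then an edge of $\Pi_b$ leaves $\hat Z$. Since $r\in\hat Z$ and $y_b\notin\hat Z$, the path $z_0,\dots,z_p,y_b$ fixed for $b$ has a first edge leaving $\hat Z$. Suppose this edge is not in $\Pi_b$. Then it is $(z_{i-1},z_i)$ for some $i$ with $\lambda_i=\lambda_{i-1}$. Let $Z^*$ attain $\lambda_i$. The set $Z^*\cap\hat Z$ contains $z_0,\dots,z_{i-1}$ and no leaf, so $d'(Z^*\cap\hat Z)\ge\lambda_{i-1}=d'(Z^*)$. By submodularity, $d'(Z^*\cup\hat Z)\le d'(\hat Z)$. As $z_i\in Z^*\setminus\hat Z$, this contradicts maximality and proves the claim.

All edges of $\Pi_a$ are inside $\hat Z$. So with probability at least $(15/16)^{k+2}16^{-d(Z)}$, no edge of $\Pi_a$ is marked and every edge leaving $\hat Z$ is marked. In that event $u_a\in U$, and the claim gives $U\subseteq Z$.
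\end{proof}

\section{Conclusion and Open Problems}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the worst-case size of $k$-FT connectivity preservers up to an absolute constant. We have not tried to optimize that constant.

\paragraph{Faster Construction.}
Can the optimal size be attained in $\poly(2^kn)$ time? By Theorem~\ref{thm:critical}, it would suffice to decide within that time whether a given edge is critical.

\paragraph{Other Preservers.}
The conjecture of \cite{HSW25} that $k$-connectivity preservers need only $O(kn)$ edges remains open, and Theorem~\ref{thm:lower} does not apply to them. Our results also leave open the gap in \cite{HSW25} between $\Omega(2^{k/2}n)$ and $O(2^kn)$ for the single-pair and global fault-tolerant variants.

\appendix
\section{The Shallow Hierarchy: Proof of Lemma~\ref{lem:hier}}\label{app:hier}

Let $\Gamma$ be a cluster of odd depth, and put $\theta=|\Gamma|/\beta$. We choose terminals for $\Gamma$ and its children so that every grandchild has at most $\theta$ vertices. Repeating this gives depth $O(1+\log_\beta n)$. Call a cut $(S,Z\setminus S)$ of $G[Z]$ \emph{balanced} if at most $k+1$ edges of $G[Z]$ leave $S$ and both sides have more than $\theta$ vertices.

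\paragraph{Terminals of $\Gamma$.}
Start with $X=\emptyset$. While some SCC $Z$ of $G[\Gamma\setminus X]$ has a balanced cut $(S,Z\setminus S)$, add to $X$ the tails of the edges of $G[Z]$ that leave $S$. Afterwards no SCC meets both $S$ and $Z\setminus S$.

To count the rounds, maintain a partition of $\Gamma$, initially $\{\Gamma\}$, in which each current SCC lies within one part. In each round, split the part containing $Z$ into $S$ and the rest. All parts have more than $\theta$ vertices, so there are fewer than $\beta$ rounds. The final set $X_\Gamma=X$ has at most $\beta(k+1)$ vertices, so it is trivially $(\beta(k+1),k+1)$-unbreakable. No child of $\Gamma$ has a balanced cut.

\paragraph{Terminals of a child $\Gamma'$.}
Here we use the exchange argument of \cite{LPS25,HSW25}. Let $X'\subseteq\Gamma'$ be a smallest set such that every SCC of $G[\Gamma'\setminus X']$ has at most $\theta$ vertices. Suppose that some $S\subseteq\Gamma'$ has at most $k+1$ outgoing edges in $G[\Gamma']$, and that both sides of this cut contain more than $k+1$ vertices of $X'$. The cut is not balanced, so one side $D$ has at most $\theta$ vertices.

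Form $X''$ from $X'\setminus D$ by adding the tails of the edges of $G[\Gamma']$ that leave $S$. Then $|X''|<|X'|$. Every SCC of $G[\Gamma'\setminus X'']$ lies on one side of the cut. It is either contained in $D$ or disjoint from $X'$, and in both cases it has at most $\theta$ vertices. This contradicts the choice of $X'$. Hence $X_{\Gamma'}=X'$ is $(k+1,k+1)$-unbreakable in $G[\Gamma']$, and all children of $\Gamma'$ have at most $\theta$ vertices. \qed

\end{document}
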